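# Exactly which numerical predicates and cardinality quantifiers yield uniform TC⁰

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hella, Kontinen and Luosto gave a sufficient condition, pseudolooseness, for a cardinality quantifier to define all of DLOGTIME-uniform TC⁰ on ordered structures. We give a necessary and sufficient condition, and show that cardinality quantifiers define all of TC⁰ as soon as they define addition. This answers three of their questions: the quantifier for the powers of two captures TC⁰, so does the quantifier for the primes, and no cardinality quantifier lies strictly between equicardinality and TC⁰. More generally, we characterize all families of built-in relations, of any arities, for which first-order logic with unary counting contains TC⁰.

## 1. Introduction

All structures are finite and ordered. We identify the universe with $[0,n]=\{0,\dots,n\}$, and all intervals are intervals of integers. TC⁰ means DLOGTIME-uniform TC⁰.

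For $S\subseteq\mathbb N$, the *cardinality quantifier* $\mathsf C_Sx\,\varphi$ says that the number of $x$ satisfying $\varphi$ belongs to $S$. The Härtig quantifier $\mathsf I$ says that two sets have equal size. For a family $\mathcal B$ of relations on $\mathbb N$, let $\mathrm{FOC}[\mathcal B]$ be first-order logic with order, built-in relations $\mathcal B$, and unary counting quantifiers $\exists^{=z}x$. Using $\mathsf I$ or the unary majority quantifier instead gives the same logic [Lu]. This logic always defines addition.

### Previous results

Barrington, Immerman and Straubing [BIS] proved that $\mathrm{FOC}[\times]$ captures TC⁰. The logic $\mathrm{FOC}[\emptyset]\equiv\mathrm{FO}_\le(\mathsf I)$ does not define multiplication [LMSV, Sch]. Luosto [Lu] characterized, by a non-periodicity condition, the sets $S$ for which $\mathrm{FO}_\le(\mathsf C_S)$ defines $\mathsf I$.

The strongest general criterion I know for reaching TC⁰ is due to Hella, Kontinen and Luosto [HKL, Theorem 3.7]: if $S$ is *pseudoloose*, then $\mathrm{FO}_\le(\mathsf C_S)$ contains TC⁰. Roughly, pseudolooseness asks that for all large $n$ some short factor of the characteristic word of $S$ has $\Omega(n/t)$ occurrences below $n$ that are followed by gaps of length at least $t$, where $n^\varepsilon\le t\le n^{1-\varepsilon}$. It covers the ranges of polynomials over $\mathbb N$ of degree at least two, but it fails for the powers of two.

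They remark that a complete characterization might be too involved to be feasible. They ask whether the powers of two suffice, whether the primes suffice, and whether some $S$ satisfies $\mathrm{FO}_\le(\mathsf I)<\mathrm{FO}_\le(\mathsf C_S)<\mathrm{FOC}[\times]$.

### New results

Put $\exp_0(x)=x$ and $\exp_{c+1}(x)=2^{\exp_c(x)}$. A quantity is *elementary in* $x\ge1$ if it is at most $\exp_c(x)$ for some constant $c$. A function $W$ *has period* $p\ge1$ *on* an interval if $W(x)=W(x+p)$ whenever both arguments lie in it. Sets are identified with their characteristic functions.

For integers $h,a\ge 1$, call a subset of $\mathbb Z^k$ **$(h,a)$-linear** if it is a Boolean combination of *basic conditions*
$$\lambda_1x_1+\dots+\lambda_kx_k\ge t\quad(\lambda_i,t\in\mathbb Z,\ |\lambda_i|\le h,\ |t|\le a),\qquad x_i\equiv r \pmod q\quad(1\le q\le h).$$

A finite family $\mathcal B$ is **far from linear** if there is a constant $c$ with the following property. Whenever every $R\in\mathcal B$ agrees on $[0,b)^{\mathrm{arity}(R)}$ with some $(h,a)$-linear set, we have $b\le a\exp_c(h)$.

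**Theorem 1.** For any family $\mathcal B$ of relations on $\mathbb N$, the following are equivalent.

1. $\mathrm{FOC}[\mathcal B]$ defines every language in TC⁰.
2. $\mathrm{FOC}[\mathcal B]$ defines multiplication.
3. Some finite subfamily of $\mathcal B$ is far from linear.

If all relations in $\mathcal B$ are unary, these are also equivalent to:

4. There are a finite subfamily and a constant $c$ such that, whenever all its members have period $p$ on $[a,b)$, we have $b\le(a+1)\exp_c(p)$.

**Theorem 2.** For any family $\mathcal S$ of subsets of $\mathbb N$, let $\mathcal L=\mathrm{FO}_\le(\mathsf C_S:S\in\mathcal S)$. The following are equivalent.

- (i) $\mathcal L$ defines addition.
- (ii) $\mathcal L$ defines $\mathsf I$.
- (iii) $\mathcal L$ defines every language in TC⁰.
- (iv) There are a finite subfamily of $\mathcal S$ and a constant $c$ such that, whenever all its members have period $p$ on $[a,b)$, we have $b\le(a+1)(2p)^c$.

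If they hold, then $\mathcal L\ge\mathrm{FOC}[\times]$ on all ordered structures.

For a single set, (ii)⇔(iv) is Luosto's theorem in a different parametrization. The main new implication is that these conditions give (iii). Pseudoloose sets satisfy (ii) [HKL, Proposition 3.6], so Theorem 2 contains the theorem of [HKL].

**Corollary 3.** If $S$ is the set of powers of two or the set of primes, then $\mathrm{FO}_\le(\mathsf C_S)\equiv\mathrm{TC}^0$. No family of cardinality quantifiers gives a logic strictly between $\mathrm{FO}_\le(\mathsf I)$ and $\mathrm{FOC}[\times]$.

The proof in [HKL] extends a partial multiplication polynomially at each step. With counting it can be extended exponentially (Lemma 5). It therefore suffices to find very few well-separated points: any fixed iterated logarithm of $n$ will do. Section 3 extracts such points from any sufficiently non-periodic word. Section 4 reduces higher arities to words, Section 5 proves the matching lower bound, and Section 6 treats cardinality quantifiers.

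## 2. Partial multiplication

Besides $\mathrm{FOC}[\times]\equiv\mathrm{TC}^0$, we use the following standard fact ([BIS]; see also [Sch, §§3–4]).

**Fact.** Fix $d$. Uniformly in $m\ge1$, counting logic over $([0,m],+,\times)$ defines addition and multiplication of numbers given as $d$-tuples of base-$(m+1)$ digits. Given an additional relation $X\subseteq[0,m]^d$, it also defines the base-$(m+1)$ digits of $|X|$.

In Theorem 1, (2)⇒(1) follows from [BIS]. For (1)⇒(2), take a sentence defining the TC⁰ language of words with three marked positions $x,y,z$ satisfying $xy=z$. Replace the marks by equality tests with free variables.

In Sections 2–4, *definable* means definable in $[0,n]$ by an $\mathrm{FOC}[\mathcal B]$-formula with parameters. The formula must not depend on $n$ or on the other varying numbers. A finite case distinction is allowed, since a parameter can select the case. Counting lets us refer to the $i$-th element of a definable set.

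For $N\le n$, put
$$M(h,N)=\{(x,y,z)\in[0,N]^3: x\le h,\ xy=z\}.$$
Call $N$ **good** if $M(N,N)$ is definable.

**Lemma 4 (removing parameters).** For every formula $\varphi(x,y,z,\bar p)$ there is a parameter-free formula $\varphi^*(x,y,z)$ that implies $xy=z$ and holds on every $M(h,N)$ that $\varphi$ defines for some $\bar p$.

*Proof.* Call a ternary relation *certified* if each of its triples $(x,y,z)$ satisfies one of two conditions: either $x=z=0$, or $x>0$, $z\ge y$ and $(x-1,y,z-y)$ is in the relation. This is expressible with addition. Every $M(h,N)$ is certified. By induction on $x$, a certified relation contains only correct products. Let $\varphi^*$ say that for some $\bar p$ the relation $\varphi(\cdot,\cdot,\cdot,\bar p)$ is certified and contains $(x,y,z)$. ∎

To define multiplication without parameters, it therefore suffices to show that $n$ is good for all large $n$. The finitely many other sizes can be handled in first-order logic.

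**Lemma 5.**

- (a) Let $A$ be a definable set of size $r$ and let $t\le n$. Suppose the intervals $[u,u+t)$, $u\in A$, are disjoint and lie in $[0,n)$. Then $xy$ is definable for $x\le t$, $y\le r$. In particular, $M(t,r)$ and $M(r,t)$ are definable.
- (b) If $1\le t^2\le N\le n$ and the set of multiples of $t$ in $[0,N]$ is definable, then $M(t,N)$ is definable.
- (c) Fix $c$. If $h\ge1$ and $M(h,N)$ is definable, then so is $M(\exp_c(h),N)$.

Part (a) is the basic device of [HKL], and the squaring step below is a variant of their extension argument.

*Proof.* (a) The product $xy$ is the size of the union of the intervals $[u,u+x)$ over the first $y$ elements $u$ of $A$.

(b) Let $r=\lfloor N/t\rfloor\ge t$. By (a) we can multiply numbers at most $t$ by numbers at most $r$. Given $x\le t$ and $y\le N$ with $xy\le N$, write $y=tq+e$ with $q\le r$ and $e<t$. Then $xq\le r$, so all products in $xy=t(xq)+xe$ are available.

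(c) From $M(h,N)$ we define $M(2h,N)$ by writing $x=x_1+x_0$ with $x_0,x_1\le h$. We define $M(h^2,N)$ by writing $x=hx_1+x_0$ and $xy=h(x_1y)+x_0y$.

It suffices to define $M(2^h,N)$. If $2h\ge N$, then $M(2h,N)$ is already full multiplication on $[0,N]$, so assume $2h<N$. Let $L_j=\mathrm{lcm}(1,\dots,j)$. For $j\le2h$, the multiples $z\le N$ of $L_j$ are defined by
$$\forall x\in[1,j]\ \exists y\ (x,y,z)\in M(2h,N).$$
Every prime power dividing $\binom{2h}{h}$ is at most $2h$, so $L_{2h}\ge\binom{2h}{h}\ge2^h$. If $L_{2h}^2\le N$, part (b) finishes the proof.

Otherwise take the largest $j<2h$ with $L_j^2\le N$. Part (b) gives $M(L_j,N)$, and
$$\sqrt N<L_{j+1}\le(j+1)L_j\le2L_j^2.$$
Squaring and doubling therefore give $M(\lfloor\sqrt N\rfloor,N)$. By commutativity this gives full multiplication on $[0,N]$. ∎

**Lemma 6 (coding).** Fix $d$. Suppose $m\ge1$ is good and there is a definable partial map from $[0,m]^d$ onto a set $Z\subseteq[0,n)$. Then $|Z|$ is good.

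*Proof.* Replace the elements of $Z$ by their ranks, and keep only lexicographically least preimages. This gives a definable bijection $\pi$ from a subset of $[0,m]^d$ onto $[0,|Z|)$. For $x\le|Z|$ we have $x=|\{\bar u:\pi(\bar u)<x\}|$. By the Fact, the base-$(m+1)$ digits of $x$ are definable from $x$. We can then test $xy=z$ on digit tuples. ∎

## 3. From non-periodic words to multiplication

**Proposition 7.** Let $c\ge1$. Suppose that for each $T\ge1$ there is a colouring $W_T$ of $\mathbb N$ such that:

- (A) $W_T$ uses at most $\exp_c(T)$ colours;
- (B) if $W_T$ has period $p\le T$ on $[a,b)$, then $b\le(a+1)\exp_c(p)$;
- (C) for $n\ge\exp_c(T)$, the relation $W_T(x)=W_T(y)$ on $[0,\lfloor n/2\rfloor]$ is definable in $[0,n]$, by a formula independent of $T$.

Then $\mathrm{FOC}[\mathcal B]$ defines multiplication.

*Proof.* Let $n$ be large and $N=\lfloor n/2\rfloor$. Take the largest $T$ with $\exp_{c+2}(T)\le N$, and put
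$$W=W_T,\qquad P=\exp_c(T),\qquad K=P^{2T+1}.$$
For large $n$ we have $2T\le K\le2^P\le\log_2N$ and $n\le\exp_{c+3}(T)$. By Lemma 5(c),
$$\text{if } M(T,m)\text{ is definable, then } m \text{ is good.}\tag{1}$$

**Step 1: windows and runs.** Call $x\in[0,N)$ *terminal* if $x+2T\ge N$. Otherwise its *window* is the word $W(x)\cdots W(x+2T)$. A nonterminal position is *periodic* if its window has a period at most $T$, and *aperiodic* otherwise. A *run* is a maximal interval of periodic positions. These notions and equality of windows are definable. There are at most $K$ distinct windows.

On each run, $W$ has a period at most $T$. Indeed, suppose the windows at $x$ and $x+1$ have periods $p,q\le T$ respectively. For $y=x+2T+1$,
$$W(y)=W(y-q)=W(y-q-p)=W(y-p).$$
So the period $p$ propagates along the run.

Let $r$ be the largest number of aperiodic positions sharing one window, or $0$ if there are none. Such positions are more than $T$ apart, since a smaller distance would be a period of the window. By Lemma 5(a) and (1), $r$ is good.

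Let $u$ be the $T$-th largest run length, counted with multiplicity, or $0$ if there are fewer than $T$ runs. If $u>0$, apply Lemma 5(a) to the left endpoints of the runs of length at least $u$. This gives $M(T,u)$, so $u$ is good. Hence $m=\max(1,r,u)$ is good.

**Step 2: everything outside the long runs.** List the runs of length greater than $u$ from left to right as $I_1,\dots,I_e$. Then $e<T$. Write $I_j=[a_j,a_j+\ell_j)$, and let $p_j\le T$ be the least period of $W$ on $I_j$. Put
$$Z=[0,N)\setminus(I_1\cup\dots\cup I_e),\qquad s_j=|Z|+\ell_1+\dots+\ell_j.$$
Then $s_0=|Z|\ge1$, $s_e=N$ and $a_j\le s_{j-1}$. By (B),
$$\ell_j\le2\exp_c(p_j)\,s_{j-1},\qquad\text{and hence}\qquad s_j\le(2P+1)s_{j-1}.\tag{2}$$
Consequently
$$s_0\ge N/(2P+1)^T\ge N/K\ge N/\log_2N.\tag{3}$$

Group the aperiodic positions into classes by their windows, and let the terminal positions form one more class. From each point of $Z$, a position in one of these classes is reached by moving between $0$ and $u$ steps to the right. Thus
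$$s_0\le(Kr+2T)(u+1)\le4Km^2.$$
With (3), this gives $m>K$ for large $n$.

A point of $Z$ is now specified by three numbers at most $m$: the index of a class (in order of least elements), the index of a position within that class, and the number of steps. Decoding is definable by counting. By Lemma 6, **$s_0$ is good**.

**Step 3: division inside the long runs.** For $y\in I_j$, put
$$j(y)=j,\qquad\delta(y)=\lfloor(y-a_j)/s_{j-1}\rfloor.$$
The numbers $j$, $a_j$ and $s_{j-1}$ are definable from $y$ by counting. We claim that a single formula defines $\delta$ on all the long runs.

If $\ell_j\le s_{j-1}$, then $\delta=0$ on $I_j$. Otherwise $\ell_j>s_0\ge T^2\ge p_j^2$. For $0\le t\le\ell_j-p_j$, the factor of $W$ of length $p_j$ at $a_j+t$ is a rotation of the one at $a_j$. By minimality of $p_j$, the two are equal exactly when $p_j\mid t$. So the multiples of $p_j$ in $[0,\ell_j]$ are definable.

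By Lemma 5(b,c), one formula $\varphi$ defines $M(\exp_{c+1}(p_j),\ell_j)$ for every such $j$, with parameters depending on $j$. By (2), $\delta(y)\le\exp_{c+1}(p_j)$ on $I_j$. Take $\varphi^*$ from Lemma 4. In all cases, $\delta(y)$ is the largest $d$ such that $d=0$ or $\varphi^*(d,s_{j-1},z)$ holds for some $z\le y-a_j$. This proves the claim.

**Step 4: coding all of $[0,N)$.** Every $x<N$ can be written as
$$x=x_0+\sum_{j=1}^e\min(\ell_j,d_js_{j-1}),\qquad 0\le x_0<s_0,\quad0\le d_j\le2P.\tag{4}$$
To see this, suppose $x<s_j$ and take $d_j=\lfloor x/s_{j-1}\rfloor$, which is at most $2P$ by (2). Subtracting $\min(\ell_j,d_js_{j-1})$ leaves a number in $[0,s_{j-1})$. Repeat for $j=e,\dots,1$.

The $j$-th summand in (4) equals $|\{y\in I_j:\delta(y)<d_j\}|$. We encode the digits $d_j$ by Gödel's method. Let $G=(2P)!$. The moduli $1+jG$, $1\le j\le e$, are pairwise coprime and exceed $2P$. So some $D<(1+TG)^T$ satisfies $d_j=D\bmod(1+jG)$ for all $j$.

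We have $\log_2\big((1+TG)^T\big)=O(P^3)$ and $\log_2N\ge2^P$. By (3), $(1+TG)^T\le s_0$ for large $n$. Since $s_0$ is good, these remainders are definable, with $G$ as a parameter. Therefore
$$(x_0,D)\longmapsto x_0+\big|\{y\in I_1\cup\dots\cup I_e:\ \delta(y)<D\bmod(1+j(y)G)\}\big|$$
is a definable map from $[0,s_0)\times[0,s_0]$ onto $[0,N)$. By Lemma 6, $N$ is good.

Finally, addition maps a subset of $[0,N]^2$ onto $[0,n)$. So $n$ is good. ∎

In the unary case of Theorem 1, this proves (4)⇒(2): let $W_T(x)$ be the vector of memberships of $x$ in the finitely many sets. Also (3)⇒(4), because a set with period $p$ on $[a,b)$ agrees on $[0,b)$ with a $(p,a+1)$-linear set. It remains to prove (2)⇔(3) in general.

## 4. Arbitrary arities: (3)⇒(2)

Local periodicity comes from Muchnik's criterion for Presburger definability [Mu]. Reduction to one dimension goes back to Michaux and Villemaire [MV]; see also [Mi]. We need quantitative bounds on finite boxes. We obtain them from annihilating polynomials, as in [KS], and a partial fraction expansion in the style of Leĭnartas [Le].

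Write $|x|$ for the maximum norm and $X^x=X_1^{x_1}\cdots X_k^{x_k}$. We work in the ring $\mathbb F_2[[X_1,\dots,X_k]][X_1^{-1},\dots,X_k^{-1}]$. The support of a finite sum is the symmetric difference of the supports.

**Lemma 8.** Fix $k$. Let $s\ge 1$ and $V=[0,s]^k\setminus\{0\}$. The support of $\prod_{v\in V}(1-X^v)^{-1}$ is $(h,h)$-linear for some $h$ elementary in $s$.

*Proof.* Put $D=(k!s^k)!$. If $v\in V$ lies in the rational span of independent $v_1,\dots,v_m\in V$, Cramer's rule gives $Dv=\sum c_iv_i$ with integers $|c_i|\le D^2$.

We show by induction that a product of $j$ of the factors is a finite sum of terms
$$\frac{X^u}{\prod_{i=1}^m(1-X^{Mv_i})},\qquad M=(2D)^j,\quad u\in\mathbb Z^k,\quad v_1,\dots,v_m\in V\text{ independent over }\mathbb Q.\tag{5}$$
The case $j=0$ is trivial. Note that exponents in a denominator can be raised using
$$\frac1{1-Y}=\frac{1+Y+\dots+Y^{q-1}}{1-Y^q}.$$

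Multiply a term (5) by $(1-X^v)^{-1}$. If $v$ is outside the span of the $v_i$, raise all multipliers in the denominator to $2DM$.

Otherwise put $Y=X^{DMv}=\prod_i X^{c_iMv_i}$. Telescoping gives
$$1-Y=\sum_{i:\,c_i\ne0}A_i\,(1-X^{Mv_i}),$$
where the $A_i$ are Laurent polynomials with exponents of norm at most $kD^2Ms$. In characteristic two,
$$\frac1{1-X^v}=\frac{(1+X^v+\dots+X^{(DM-1)v})(1-Y)}{1-X^{2DMv}}.$$
Substitute the expansion of $1-Y$. In each summand one factor $1-X^{Mv_i}$ with $c_i\neq0$ cancels. Exchanging that $v_i$ for $v$ preserves independence. Raising the other multipliers to $2DM$ restores the form (5).

Each step increases $|u|$ by at most $4kD^2Ms$. There are fewer than $(s+1)^k$ steps, so at the end $M$ and all $|u|$ are elementary in $s$.

The support of (5) is $u+\sum_i\mathbb N\,Mv_i$. Complete the columns $Mv_1,\dots,Mv_m$ by unit vectors to a nonsingular matrix $A$, and let $\Delta=|\det A|$. Then $x$ is in the support exactly when the first $m$ entries of $\Delta A^{-1}(x-u)$ are nonnegative multiples of $\Delta$ and the others vanish. The matrix $\Delta A^{-1}$ is integral, and all numbers involved are elementary in $s$. So all these supports are $(h,h)$-linear for one elementary $h$, and so is their symmetric difference. ∎

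Now let $\mathcal B$ be finite and far from linear. We construct colourings satisfying Proposition 7.

**The colourings.** Let $R\in\mathcal B$ have arity $k$. Extend its characteristic function by zero to $\mathbb Z^k$, and put $\rho=(2kT+1)^{k+1}$. The *pattern* at $x\in\mathbb N^k$ is the function $u\mapsto R(x+u)$ on $[-\rho,\rho]^k$.

For a pattern $\tau$, let $g_\tau(t)$ be the lexicographically least $x\in\mathbb N^k$ of norm $t$ with pattern $\tau$, if there is one. For $1\le q\le T$, put
$$\chi_{R,\tau,q}(t)=\begin{cases}\bot&\text{if }g_\tau(t)\text{ is undefined},\\ *&\text{if }g_\tau(t)\text{ is defined and }g_\tau(t+q)\text{ is not},\\ \{i:g_\tau(t+q)_i\ge g_\tau(t)_i\}&\text{otherwise.}\end{cases}$$
Let $W_T(t)$ be the tuple of all values $\chi_{R,\tau,q}(t)$.

The number of colours is elementary in $T$, which gives (A).

For (C), let $n\ge2(\rho+T)$ for every $R$. Equality of patterns at points of norm at most $n/2+T$ is definable from $R$, addition and the parameter $\rho$. To compare $W_T(t)$ and $W_T(t')$ for $t,t'\le n/2$, quantify over $q\le T$ and over a point of norm at most $n/2$ representing $\tau$. Patterns without such a representative give $\bot$ at both $t$ and $t'$.

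**Proof of (B).** Suppose $W_T$ has period $p\le T$ on $[a,b)$. We may assume $b>(a+p)(p+1)$, since otherwise the required bound holds. Fix $R$ of arity $k$, and let $s=2kp$ and $V=[0,s]^k\setminus\{0\}$.

*Claim.* If $x\in\mathbb N^k$ and $a\le|x|<b$, there is $v\in V$ such that $R(x+u)=R(x+u+v)$ whenever $u,u+v\in[-\rho,\rho]^k$.

Let $\tau$ be the pattern at $x$. List the numbers in $[a,b)$ congruent to $|x|$ modulo $p$ as $t_0<\dots<t_L$. Then $t_0<a+p\le L$. The value $\chi_{R,\tau,p}(t_i)$ is independent of $i$ and is not $\bot$. So all points $x_i=g_\tau(t_i)$ exist, and the common value is a set of coordinates.

Each coordinate of the sequence $x_0,\dots,x_L$ is therefore nondecreasing or strictly decreasing. It cannot be strictly decreasing, since it starts at a value at most $t_0<L$. Hence the $L$ steps $x_{i+1}-x_i$ are nonzero vectors in $\mathbb N^k$. Their entries sum in total to at most $kt_L\le2kpL$, so some step $v$ belongs to $V$. The pattern $\tau$ occurs at both ends of this step, and so $\tau(u)=\tau(u+v)$ whenever both sides are defined. This proves the claim.

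Put
$$F=\sum_{x\in R}X^x,\qquad Q=\prod_{v\in V}(1-X^v).$$
The coefficient of $X^x$ in $QF$ is $\sum_{U\subseteq V}R\big(x-\sum_{w\in U}w\big)$ modulo $2$. All these offsets have norm at most $s(s+1)^k\le\rho$. For $a\le|x|<b$, take $v$ from the claim and pair each $U\not\ni v$ with $U\cup\{v\}$. The paired terms are equal, so the coefficient vanishes.

Let $G$ be the part of $QF$ with exponents of norm less than $a$. Then $QF$ and $G$ agree on $[0,b)^k$. Since $Q^{-1}$ has only nonnegative exponents, $F$ and $GQ^{-1}$ also agree on $[0,b)^k$.

The support of $GQ^{-1}$ is a symmetric difference of translates of the support of $Q^{-1}$ by vectors of norm less than $a$. By Lemma 8 it is $(h,kh(a+1))$-linear, with $h$ elementary in $p$. Take the largest $h$ and $k$ over $R\in\mathcal B$. Since $\mathcal B$ is far from linear,
$$b\le kh(a+1)\exp_{c_0}(h)$$
for a constant $c_0$. This is (B) for a large enough $c$, and Proposition 7 gives (2). ∎

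## 5. The lower bound: (2)⇒(3)

Unary counting quantifiers can be eliminated from Presburger arithmetic [Sch]. We need a version in which the new coefficients are independent of the old constant terms, and the constant terms grow only linearly.

**Lemma 9.** Fix $k$. Suppose $X\subseteq\mathbb Z^{k}\times\mathbb Z$ is $(h,a)$-linear and every fibre $X_x=\{y:(x,y)\in X\}$ is finite. Then $\{(x,z):z=|X_x|\}$ is $(H,aH)$-linear, where $H$ is elementary in $h$ and independent of $a$.

*Proof.* Put $D=h!$ and $s=Da+1$. Let $\mathcal M$ be the set of integer linear forms in $x$ with coefficients of absolute value at most $Dh$. Substitute $u=Dy$. An inequality involving $y$ becomes a comparison of some $u-\mu(x)$, $\mu\in\mathcal M$, with a constant of absolute value at most $Da$. So membership of $u$ in $DX_x=\{Dy:y\in X_x\}$ is a fixed function of three pieces of data:

- the basic $(h,a)$-conditions that hold of $x$;
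- $u\bmod D^2$;
- the numbers $u-\mu(x)$, $\mu\in\mathcal M$, truncated to $[-s,s]$.

Suppose $(x,z)$ and $(x',z')$ satisfy the same basic $(H,aH)$-conditions and $z=|X_x|$. There are finitely many such conditions, so it suffices to show that $z'=|X_{x'}|$.

For a large enough elementary $H$, the points $x$ and $x'$ satisfy the same basic $(h,a)$-conditions and are congruent modulo $D^2$. Moreover, every difference of two forms in $\mathcal M$ has the same truncation to $[-2s,2s]$ at $x$ and at $x'$.

Choose forms such that $\mu_1(x)<\dots<\mu_r(x)$ lists the distinct values of $\mathcal M$ at $x$. The same forms list the values at $x'$, and $r\le(2Dh+1)^k$. Call $i$ *wide* if $g_i(x)=\mu_{i+1}(x)-\mu_i(x)$ is at least $2s$. The same indices are wide at $x'$, and $g_i(x)=g_i(x')$ for all other indices. For wide $i$, call $[\mu_i(x)+s,\ \mu_{i+1}(x)-s)$ its *core*.

The cores cut the rest of $\mathbb Z$ into intervals. These correspond to the analogous intervals for $x'$ by translations by multiples of $D^2$, which preserve all three pieces of data. So $DX_x$ and $DX_{x'}$ have equally many points outside the cores. This number is at most $r(2s+1)$. Indeed, on each of the rays $u\le\mu_1(x)-s$ and $u\ge\mu_r(x)+s$ the set is periodic, hence empty by finiteness. Every other point outside the cores is within $s$ of some $\mu_i(x)$.

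On the $i$-th core, membership is given by a set of $e_i\le D^2$ residues modulo $D^2$, the same for $x$ and $x'$. The number of points there differs from $e_ig_i(x)/D^2$ by at most $2s+D^2$. This difference is the same for $x'$, because the endpoints of corresponding cores are congruent modulo $D^2$.

With the linear form $\Lambda=\sum_{i\text{ wide}}e_ig_i$, we obtain
$$D^2|X_x|-\Lambda(x)=D^2|X_{x'}|-\Lambda(x')=:t,\qquad|t|\le D^2r(4s+1+D^2).$$
The coefficients of $\Lambda$ and the ratio $|t|/a$ are elementary in $h$. So for a large enough elementary $H$, the equation $D^2z-\Lambda(x)=t$ is a conjunction of two basic $(H,aH)$-conditions. It therefore holds of $(x',z')$, which gives $z'=|X_{x'}|$. ∎

Suppose $\varphi(x,y,z)$ defines multiplication. Let $\mathcal B_0$ be the finite family of relations from $\mathcal B$ that occur in it. Suppose each of them agrees below $b$ with an $(h,a)$-linear set, and reinterpret it as that set. This does not affect the structures $[0,n]$ with $n<b$.

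For each subformula $\psi(\bar x)$, consider the set of tuples $(n,\bar x)$ with $n\ge0$, $0\le x_i\le n$ and $[0,n]\models\psi(\bar x)$ under the new interpretation. By induction this set is $(H,aH)$-linear, with $H$ elementary in $h$ and independent of $a$. Boolean operations and range restrictions preserve this property. Identifying variables multiplies the coefficient bound by at most a constant. Counting is handled by Lemma 9, and existential quantification says that a count is nonzero.

Take such an $H$ for $\varphi$, and put
$$x=4H,\qquad y=4Ha\cdot H!,\qquad z=xy,\qquad z'=z+H!,\qquad n=4Hz.$$
The tuples $(n,x,y,z)$ and $(n,x,y,z')$ satisfy the same congruences with modulus at most $H$. Consider a form $\alpha x+\beta y+\gamma z+\eta n$ with coefficients bounded by $H$.

- If $\gamma=0$, it has the same value at both tuples.
- If $\gamma\ne0$ and $\eta=0$, both values have the sign of $\gamma$ and absolute value at least $z-2Hy=2Hy>aH$.
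- If $\eta\ne0$, both values have the sign of $\eta$ and absolute value at least $n-3Hz=Hz>aH$.

So the two tuples satisfy the same basic $(H,aH)$-conditions, although $xy=z$ and $xy\ne z'$. This is impossible if $n<b$. Hence $b\le n=64H^3H!\cdot a$, and $\mathcal B_0$ is far from linear. This completes the proof of Theorem 1. ∎

## 6. Cardinality quantifiers: proof of Theorem 2

The implication (ii)⇒(i) is Härtig's observation that $\mathsf I$ defines addition. The implication (iii)⇒(i) follows by marking positions, as in Section 2. The next two arguments extend Luosto's criterion [Lu] to families of sets. We include them to keep the proof self-contained.

**(i)⇒(iv).** Take a formula of quantifier rank $r_0$ defining addition. Suppose the finitely many sets occurring in it have period $p$ on $[a,b)$. Change them from $b$ onwards so that they have period $p$ on $[a,\infty)$. This does not affect universes with fewer than $b$ elements.

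An assignment of variables cuts the unassigned elements of a linear order into *gaps*. Put $\theta_r=(a+1)(3p)^r$. We claim that adding $p^r$ elements to a gap of size at least $\theta_r$ preserves every formula of rank at most $r$. This is clear for $r=0$.

For the induction step, write $\theta=\theta_r$ and $\pi=p^r$. Let $\psi$ have rank at most $r$. Let $\nu(g)$ be the number of $y$ satisfying $\psi$ when the chosen gap has size $g\ge2\theta$ and everything else is fixed.

A point $y$ in the gap splits it into parts of sizes $i$ and $g-1-i$. By induction, the contribution of the points outside the gap depends only on $g\bmod\pi$. So does the contribution of the points for which one part is smaller than $\theta$. For the remaining $g-2\theta$ consecutive points, the truth of $\psi$ depends only on $i$ and $g$ modulo $\pi$. Hence, for some $e\ge0$ depending only on $g\bmod\pi$,
$$\nu(g+\pi)=\nu(g)+e,\qquad\nu(g)\ge e\lfloor(g-2\theta)/\pi\rfloor.$$

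Now let $g\ge\theta_{r+1}\ge2\theta+(a+1)\pi$. Then $\nu(g+p\pi)=\nu(g)+pe$, and either $e=0$ or $\nu(g)>a$. In both cases $\exists y\,\psi$ and each $\mathsf C_Sy\,\psi$ keep their truth values. This proves the claim.

Apply the claim with $r=r_0$ and $\theta=\theta_{r_0}$ to the assignment $x=y=\theta+1$, $z=2\theta+2$ in the universe $[0,z]$. Enlarging the gap between $y$ and $z$ preserves the formula but makes $x+y=z$ false. So the enlarged universe has at least $b$ elements:
$$b\le2\theta+3+p^{r_0}\le6\theta\le(a+1)(2p)^{2r_0+3}.$$

**(iv)⇒(ii).** Let $w(i)$ be the vector of memberships of $i$ in the finite subfamily. We may assume that the size $n$ of the universe is large. We construct a definable test on sets $U,V$ that accepts only if $|U|=|V|$, and does accept if $|U|=|V|\le n/8$. This suffices: two sets have equal size exactly when each can be cut into nine consecutive, possibly empty, pieces so that all corresponding pairs pass the test.

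Let $\Gamma$ be the complement of $U\cup V$, and let $h=|\Gamma|$. Write $i\sim j$ if $w(i+t)=w(j+t)$ for all $0\le t\le h$. For definable $A,A'\subseteq U\cup V$, we can express $|A|\sim|A'|$ by adjoining initial segments of $\Gamma$ to both sets and applying the cardinality quantifiers.

Put $\partial i=|\{j<i:j\sim i\}|$. Then $i=i'$ if and only if $i\sim i'$ and $\partial i=\partial i'$. The number $\partial|A|$ is the size of the definable set
$$\{x\in A:|A\cap[0,x)|\sim|A|\}.$$
Let $K=2^{c+1}$. Our test says that $\partial^t|U|\sim\partial^t|V|$ for all $t<K$, and that $\partial^K|U|=\partial^K|V|=0$. It is definable, and it implies $|U|=|V|$.

If $|U|=|V|\le n/8$, then $h\ge3n/4$ and $|U|\in J=[0,\lfloor h/6\rfloor]$. It remains to show that $\partial^K$ vanishes on $J$. This is immediate if no two elements of $J$ are equivalent.

Otherwise choose $i\sim i+p$ in $J$ with $p\ge1$ least. Choose also $a\sim a+q$ in $J$, $q\ge1$, with $a$ least. Then $a\le i$. The word $w$ has period $p$ on $[i,i+p+h]$ and period $q$ on $[a,a+q+h]$. For $a\le x<i$, choose $x'\in[i,i+q)$ congruent to $x$ modulo $q$. Since $x'+p\le h/2$,
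$$w(x)=w(x')=w(x'+p)=w(x+p).$$
Thus $w$ has period $p$ on $[a,h)$, and (iv) gives $h\le(a+1)(2p)^c$. By the choice of $a$ and $p$,
$$\partial j\le\max\big(0,(j-a)/p\big)\qquad(j\in J).$$

If $p=1$, then $a\ge h/2^{c+1}$ for large $n$, so $K$ iterations reach $0$. If $p\ge2$, then $h\le(a+1)p^{2c}$. So $2c$ iterations reach a number at most $a$, and one more reaches $0$. Since $2c+1\le K$, the test is correct.

**(iv)⇒(iii).** We have just shown that $\mathcal L$ defines $\mathsf I$. It also defines each $S\in\mathcal S$ as a predicate, by $\mathsf C_Sy\,(y<x)$. So $\mathcal L\ge\mathrm{FOC}[\mathcal S]$. Condition (iv) implies condition (4) of Theorem 1. Hence $\mathcal L$ defines multiplication, and $\mathcal L\ge\mathrm{FOC}[\times]$. ∎

## 7. Applications and sharpness

*Proof of Corollary 3.* Let $S$ be the set of powers of two or the set of primes, and suppose it has period $p$ on $[a,b)$. In both cases there is $x\in S$ with $a<x\le2(a+1)$. For the primes this is Bertrand's postulate.

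- The powers of two contain no three-term arithmetic progression, so in that case $b\le x+2p$.
- The number $x+xp$ is composite, so for the primes $b\le x(p+1)$.

In both cases $b\le(a+1)(2p)^2$, and Theorem 2 gives $\mathrm{FO}_\le(\mathsf C_S)\ge\mathrm{FOC}[\times]$. Both sets are first-order definable from $+$ and $\times$ with bounded quantifiers, which gives the reverse inclusion. The last assertion of the corollary holds because (ii) implies $\mathcal L\ge\mathrm{FOC}[\times]$. ∎

**Intermediate logics do exist for built-in predicates.** The set $S=\{2^{i^2}:i\in\mathbb N\}$ violates (4) with $p=1$. It is not ultimately periodic, so it is not definable in $\mathrm{FOC}[\emptyset]$ [Sch]. It is definable from $+$ and $\times$, since exponentiation is [Sch, §3]. Hence
$$\mathrm{FOC}[\emptyset]<\mathrm{FOC}[S]<\mathrm{FOC}[\times].$$

**No fixed tower height suffices in Theorem 1.** Fix $d\ge2$. Let $S_d$ consist of the multiples of $j$ in the block $[\exp_d(j),\exp_d(j+1))$, for all $j\ge1$. It has period $j$ on this block, and $\exp_d(j+1)\ge\exp_d(j)^2$. So $S_d$ violates (iv), and it violates the bound in (4) for every $c<d$.

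Nevertheless $S_d$ satisfies (4). Suppose it has period $p$ on $[a,b)$ with $b>\max(4(a+1),\,4\exp_d(1),\,8p)$. The interval $[b/4,b)$ meets at most two blocks. So it contains at least $b/4$ consecutive points of one block, say the $j$-th. Since $j,p\le b/8$, these points include some multiple $x$ of $j$ together with $x+p$. Thus $j\mid p$, and $b\le4\exp_d(p+1)$.

Consequently $\mathrm{FOC}[S_d]$ contains TC⁰, while $\mathrm{FO}_\le(\mathsf C_{S_d})$ does not even define addition.
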